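\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Negative curves with a very general double point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of de Fernex says that a negative curve on a very general blow-up
of a surface is a $(-1)$-curve if it has multiplicity two at one of the
centers. We deduce it from a count of the dimension of one tangent space.
\end{abstract}

\maketitle

\section*{Introduction}

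The Segre--Harbourne--Gimigliano--Hirschowitz conjecture describes when
general multiple points fail to impose independent conditions on plane
curves. One of its consequences would be the following.

\begin{conj}\label{conj}
On the blow-up of $\PP^2$ at points in very general position, the only
integral curves of negative self-intersection are the $(-1)$-curves, namely
the curves $C\cong\PP^1$ with $C^2=-1$.
\end{conj}

This statement implies Nagata's conjecture, a proof of which appeared in 2026
\cite{OA} (see also \cite{Te}). As far as we know, Conjecture~\ref{conj}
itself remains open. The purpose of this note is to give a simpler proof of
the following case of it.

\begin{thm}[de Fernex \cite{dF1}]\label{intro}
Conjecture~\ref{conj} holds for the strict transform of any integral plane
curve that has multiplicity $2$ at one of the blown-up points.
\end{thm}

De Fernex proves this with any smooth projective surface in place of the
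plane \cite[Theorem~2.5]{dF1}, and so do we (Theorem~\ref{main}). The problem
reduces to one about a curve $D$ on a surface $X$, with a double point $x$
that can be moved freely together with the curve. The essential step is to
find two independent sections of $\OO_D(D)$ vanishing at $x$. We obtain them
from the Zariski tangent space of the universal curve over the Hilbert scheme
of $X$. This space has dimension at least $4$: two dimensions come from the
singularity of $D$, and two more from the motion of $D$. Its projection to
$T_xX$ therefore has a kernel of dimension at least $2$, and that kernel is
the space of sections we want.

The earlier proofs known to us study how the singularity deforms. In
\cite{dF1}, following Ein--Lazarsfeld \cite{EL} and Xu \cite{Xu}, the
Kodaira--Spencer map is computed by expanding the equation of the family in
power series, with separate arguments for nodes and for other double points.
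Knutsen, Syzdek and Szemberg \cite[Theorem~2.1]{KSS} bound $D^2$ in terms of
multiplicity and gonality by comparing equisingular and equigeneric
deformations; together with their description of the case of equality, this
implies the theorem. See also \cite[Lemma~3]{Ba}. The shortest argument we
know is contained in the proof of \cite[Theorem~3.2]{SS}. There Syzdek and
Szemberg get the two sections from two inputs: the injectivity of the
Kodaira--Spencer map at a general member of the family, and the local
computation of Ein and Lazarsfeld \cite[Corollary~1.2]{EL}.

The count above replaces both of these inputs, and it uses only the textbook
facts that underlie the first one, together with semicontinuity. It needs no
expansion of the family, no normalization, and no information on the type of
the singularity. The plan of producing a pencil of degree one from a
two-parameter family is de Fernex's, and we pass from the two sections to the
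pencil as in \cite{SS}. Our shortcut is suited to double points: it does not
recover the bounds for higher multiplicities in \cite{EL,KSS,Ba,Fo}.

We work over the complex numbers, and all points are closed. The meaning of
``very general position'' is fixed in Definition~\ref{defi}.

\section{Geometry of the universal curve}

We first recall three standard facts. Let $X$ be a smooth projective surface,
let $\HH$ be the Hilbert scheme of curves (effective divisors) on $X$ with a
given Hilbert polynomial, and let $\UU\subset X\times\HH$ be the universal
curve, with projections
$$
e:\UU\to X \qquad\text{and}\qquad \pi:\UU\to\HH .
$$
The schemes $\HH$ and $\UU$ may be singular or non-reduced, and all tangent
spaces are Zariski tangent spaces.

\begin{enumerate}
\item[(a)] We have $T_{[D]}\HH=H^0(D,\OO_D(D))$. If $\varphi$ is a local
equation of $D$, then a section $\sigma$ corresponds to the first order
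deformation $\varphi+\epsilon\sigma=0$ \cite[Lecture~22]{Mu}.
\item[(b)] A dominant morphism of irreducible complex varieties has
surjective differential at a general point of the source
\cite[III.10.4 and III.10.5]{Ha}.
\item[(c)] On a scheme of finite type, the dimension of the tangent space is
upper semicontinuous, being the fiber dimension of the coherent sheaf of
differentials \cite[III.12.7.2]{Ha}.
\end{enumerate}

The deformation in (a) passes through a fixed point $x\in D$ exactly when
$\sigma(x)=0$. Hence at a point $z=(x,[D])$ of $\UU$ the tangent spaces to
the fibers of the two projections are
\begin{equation}\label{kernels}
\ker d\pi_z=T_xD,
\qquad
\ker de_z=\{\sigma\in H^0(D,\OO_D(D))\mid \sigma(x)=0\}.
\end{equation}

\begin{lem}\label{count}
Let $\{D_t\mid t\in T\}$ be a flat family of integral curves on $X$ over an
irreducible variety $T$. Let $t\mapsto x_t$ be a dominant morphism $T\to X$
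such that each $D_t$ is singular at $x_t$. Then, for every $t$, the line
bundle $\OO_{D_t}(D_t)$ has two linearly independent sections vanishing
at $x_t$.
\end{lem}

\begin{proof}
The points $(x_t,[D_t])$ form an irreducible constructible subset of $\UU$.
Let $Z$ be a locally closed subvariety contained in this set and dense in it.
Since $Z$ dominates $X$, it has dimension at least $2$. So does $\pi(Z)$,
because an integral curve has only finitely many singular points.

At a general point $z\in Z$, the map $d\pi_z:T_z\UU\to T_{\pi(z)}\HH$
therefore has rank at least $2$, by (b) applied to $Z\to\overline{\pi(Z)}$.
By \eqref{kernels}, its kernel is the tangent space to a curve on $X$ at a
singular point, which has dimension $2$. Thus
$$
\dim T_z\UU\ge 2+2=4 .
$$
By (c) this inequality holds on the closure of $Z$, hence at every point
$z=(x_t,[D_t])$. Since $X$ is a smooth surface, $\ker de_z$ has dimension at
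least $4-2=2$. By \eqref{kernels}, this is the assertion.
\end{proof}

\begin{rmk}
The count is modeled on Bertini's theorem that the general member of a linear
system is smooth away from the base locus \cite[III.10.9.2]{Ha}. When
$H^1(X,\OO_X)=0$, which is all that Theorem~\ref{intro} requires, one can
quote that theorem and dispense with the Hilbert scheme. Indeed, the $D_t$
then lie in a single linear system $|D|$. Those for which $x_t$ is not a base
point form a subset of dimension at least $2$, as above, and by Bertini's
theorem this subset is not dense. So $h^0(X,\OO_X(D))\ge4$. Restricting to
$D_t$ loses one section, and vanishing at $x_t$ costs at most one more.
Bertini's theorem is used to get $\dim|D|\ge3$ in \cite{SS} as well, but only
after the curves have been shown to be rational.
\end{rmk}

We also need a well-known characterization of the projective line. We include
the proof because the curve is not assumed to be smooth.

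\begin{lem}\label{line}
Let $L$ be a line bundle on an integral projective curve $C$, with
$\deg L\le1$ and $h^0(C,L)\ge2$. Then $\deg L=1$ and $C\cong\PP^1$.
\end{lem}

\begin{proof}
Given any $y\in C$, some non-zero section of $L$ vanishes at $y$. Its zero
scheme has length $\deg L\le1$, so it is the reduced point $y$. Hence
$\deg L=1$, the maximal ideal of $\OO_{C,y}$ is principal, and
$L\cong\OO_C(y)$. Thus $C$ is smooth and all its points are linearly
equivalent, which forces $C\cong\PP^1$ \cite[II.6.10.1]{Ha}.
\end{proof}

\section{Negative curves on surfaces blown up at very general points}

\begin{defi}\label{defi}
Distinct points $p_1,\dots,p_r$ of a smooth projective surface $S$ are
\emph{in very general position} if, for each integral curve $B\subset S$, the
tuple $(B,p_1,\dots,p_r)$ occurs in a family
$$
\{(B_t,p_{1,t},\dots,p_{r,t})\mid t\in T\}
$$
over an irreducible variety $T$ such that:
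\begin{enumerate}
\item[(i)] the $B_t$ form a flat family of integral curves on $S$, and the
multiplicities $\mult_{p_{i,t}}B_t$ do not depend on $t$;
\item[(ii)] $\psi(t)=(p_{1,t},\dots,p_{r,t})$ defines a dominant morphism
$\psi:T\to S^r$.
\end{enumerate}
\end{defi}

\begin{rmk}
This is \cite[Definition~2.1]{dF2} without the requirement that the geometric
genus be constant. In \cite[Definition~2.1]{dF1} the map $\psi$ is moreover
an open immersion. So the theorem below applies under either of those
definitions. It also applies outside a countable union of proper closed
subsets of $S^r$: all the tuples $(B,p_1,\dots,p_r)$ are parametrized by
countably many irreducible families satisfying (i), and it suffices to remove
the closure of $\psi(T)$ for each family that fails (ii).
\end{rmk}

We can now prove de Fernex's theorem in full. Theorem~\ref{intro} is the case
$S=\PP^2$.

\begin{thm}\label{main}
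Let $f:Y\to S$ be the blow-up of a smooth projective surface at points
$p_1,\dots,p_r$ in very general position. Let $C\subset Y$ be an integral
curve with $C^2<0$ whose image $B=f(C)$ is a curve of multiplicity $2$ at one
of the $p_i$. Then $C$ is a $(-1)$-curve.
\end{thm}

\begin{proof}
Put $m_i=\mult_{p_i}B$, say with $m_1=2$, and take a family as in
Definition~\ref{defi}. We first arrange that only $p_1$ moves. By adjunction,
$C$ is a $(-1)$-curve if and only if the two numbers
$$
C^2=B^2-\sum m_i^2
\qquad\text{and}\qquad
K_Y\cdot C=K_S\cdot B+\sum m_i
$$
equal $-1$. They are constant in the family, so we may replace the given
member by a general one and shrink $T$. Thus we may assume that the points
$p_{i,t}$ are distinct and, by generic flatness, that $\psi$ is flat. The
subscheme of $T$ on which $p_{i,t}=p_i$ for all $i\ge2$ is then flat over $S$
via $t\mapsto p_{1,t}$, so each of its irreducible components dominates $S$.
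Replace $T$ by a component containing our member, with its reduced structure.

Let $h:X\to S$ be the blow-up at $p_2,\dots,p_r$, with exceptional curves
$E_2,\dots,E_r$. Since the $m_i$ are constant, the strict transforms
$D_t=h^*B_t-\sum_{i\ge2}m_iE_i$ form a flat family of integral curves. They
have double points at $x_t=h^{-1}(p_{1,t})$, and these points are dense in
$X$. Let $(D,x)$ be the member corresponding to $B$. By Lemma~\ref{count},
$\OO_D(D)$ has two independent sections vanishing at $x$.

Now $Y$ is the blow-up $g:Y\to X$ at $x$, and $g^*D=C+2E$, where $E$ is the
exceptional curve. Pull the two sections back along the birational morphism
$C\to D$. They remain independent, and they vanish on the scheme-theoretic
fiber over $x$, which is the divisor $E|_C$. So they give two independent
sections of
$$
L=\OO_C(g^*D-E)=\OO_C(C+E),
\qquad\text{where}\quad \deg L=C^2+2\le1 .
$$
By Lemma~\ref{line}, $C\cong\PP^1$ and $C^2=-1$.
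\end{proof}

\end{document}
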